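\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{df}{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\mpoly}{\mathcal{M}}
\newcommand{\rat}{\mathcal{R}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\pj}{\mathbf{P}}
\newcommand{\toe}{\mathbf{T}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Uniqueness of best rational approximants]{Asymptotic Uniqueness of Best Rational Approximants to Cauchy Transforms of Locally Sectorial Measures}
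\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every sufficiently large degree, we prove that the $L^2$ rational approximation problem on the unit circle has exactly one critical point for
\[
\f(z)=\int\frac{d\mu(t)}{z-t}+r(z).
\]
Here $r$ is any rational function with poles in the disk that vanishes at infinity, and $\mu$ is a complex measure on $[a,b]\subset(-1,1)$ whose density is nonzero almost everywhere and whose argument stays locally in an interval of length less than $\pi$. The angle $\pi$ is sharp, and the density cannot be allowed to vanish on an interval, however short. For positive measures, the hypothesis on the density can be dropped if and only if $3(b-a)\le2\sqrt2\,(1-ab)$, and uniqueness then holds in all degrees.
\end{abstract}

\maketitle

\section{Introduction}

Least-squares approximation on the unit circle by rational functions of prescribed degree is an old problem of function theory. It is also the problem of optimal model reduction for stable linear systems. The approximants do not form a convex set, and a descent algorithm may stop at any local minimum. One would therefore like to know for which functions the error has a single critical point.

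The principal known answers rest on the index theorem of Baratchart and Olivi \cite{BO88}, by which it is essentially enough to show that all critical points are nondegenerate minima. Baratchart and Wielonsky \cite{BW93} did so for Markov functions, that is, Cauchy transforms of positive measures, when the support is short. A criterion based on comparison with interpolants of lower degree appeared in \cite{BSW96}. Baratchart, Stahl and Wielonsky \cite{BStW01} refined it to obtain \emph{asymptotic uniqueness}, meaning uniqueness in all large degrees, for Markov functions in the Szeg\H{o} class. They also showed that some hypothesis on the measure is needed \cite{BStW99}.

Complex measures were first treated by Baratchart and Yattselev \cite{BY}. They require a density with respect to the arcsine distribution that is Dini-continuous, has no zeros, and has an argument of bounded variation. They also indicate, without proof, extensions to Jacobi weights and to power-type zeros of small order. The later papers \cite{BSY12,Y22} describe poles and errors for other classes of functions, and we know of no later improvement of the uniqueness theorems.

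We remove the smoothness, bounded variation and Szeg\H{o} assumptions together. The modulus of the measure need only have positive density almost everywhere, and its argument need only stay locally within an angle less than $\pi$. The added rational function may have poles on the support. For positive measures, we also determine the segments on which no hypothesis is needed.

The proof of the main theorem uses neither the index theorem nor strong asymptotics. Its first ingredient is an a priori bound for critical points, obtained by expanding the conjugate of a Blaschke product in a model space. This replaces the argument counting of \cite{BKT05}, which is the source of the bounded variation hypothesis in \cite{BY}. The second is a relative asymptotic formula for non-Hermitian orthogonal polynomials with varying weights. Here we adapt the Toeplitz matrix technique of Magnus \cite{Mag}, and treat the poles of $r$ in the spirit of Gonchar \cite{Gon}. Finally, we decouple the weight from the polynomial, as Aptekarev \cite{Apt} did for Nikishin systems. The Schwarz lemma then turns two distinct critical points into a nonzero solution of a linear problem that has none.

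Two limitations should be mentioned. The main theorem gives no bound on the degree from which uniqueness holds. It also leaves out arguments that spiral at a point, such as that of $(t-a)^{i}$.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:crit} contains the a priori bound and Section~\ref{sec:den} the asymptotics. The main theorem is proved in Section~\ref{sec:proof}, and the results on sharpness and on positive measures in Section~\ref{sec:sharp}.

\section{Notation and Main Results}\label{sec:main}

Let $\D$ be the unit disk and $\T$ its boundary. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the scalar product and norm of $L^2(\T,|dz|/2\pi)$. The Hardy space is $H^2$, its orthogonal complement is $\bar H_0^2$, and $\pj_+$, $\pj_-$ are the projections onto them. Let $\poly_n$ be the polynomials of degree at most $n$, and $\mpoly_n$ the monic polynomials of degree $n$ with all zeros in $\D$. Put $\rat_n=\{p/q:p\in\poly_{n-1},\,q\in\mpoly_n\}$.

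Given $f\in\bar H_0^2$, a pair $(p,q)\in\poly_{n-1}\times\mpoly_n$ is \emph{critical} if the differential of $\|f-p/q\|_2^2$ vanishes there. We then call $p/q$ a \emph{critical point in degree $n$}. It is \emph{irreducible} if $p$ and $q$ are coprime. A best approximant to $f$ from $\rat_n$ exists and is a critical point, and it is irreducible unless $f\in\rat_{n-1}$ \cite{B06}.

For a measure $\mu$ with compact support in $(-1,1)$, set
\[
f_\mu(z)=\int\frac{d\mu(t)}{z-t}.
\]
Let $\mu'$ be its density with respect to Lebesgue measure, and $\omega$ the arcsine distribution of $[a,b]\subset(-1,1)$. The following three results come from \cite{BW93}, \cite{BStW01} and \cite{BY} respectively. We use the formulations of \cite{BY}.

\begin{thmA}
If $\mu\ge0$ has infinite support in $[a,b]$ and $b-a\le\sqrt2\,(1-\max\{a^2,b^2\})$, then $f_\mu$ has exactly one critical point in each degree.
\end{thmA}

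\begin{thmB}
If $\mu\ge0$ is supported on $[a,b]$ and $\int\log\mu'\,d\omega>-\infty$, then $f_\mu$ has exactly one critical point in each large degree.
\end{thmB}

\begin{thmC}
Let $d\mu=\dot\mu\,d\omega$, where $\dot\mu$ is Dini-continuous, has no zeros, and has an argument of bounded variation. If $r\in\rat_m$ has no poles on $[a,b]$, then $f_\mu+r$ has exactly one critical point in each large degree.
\end{thmC}

We shall work with the following class.

\begin{df}[Class $\mathbf S$]
A complex measure $\mu$, with polar decomposition $d\mu=g\,d|\mu|$, belongs to $\mathbf S$ if for some segment $[a,b]$:
\begin{enumerate}
\item[(S1)] $\supp\mu$ is a compact subset of $(-1,1)$ consisting of $[a,b]$ and possibly of isolated points;
\item[(S2)] $\mu'\ne0$ almost everywhere on $[a,b]$;
\item[(S3)] each point of $[a,b]$ has a neighborhood on which $g$ takes its values, $|\mu|$-almost everywhere, in an arc of length less than $\pi$.
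\end{enumerate}
\end{df}

\begin{thm}\label{thm:main}
Let $\f=f_\mu+r$, where $\mu\in\mathbf S$ and $r\in\rat_m$ is arbitrary. Then $\f$ has exactly one critical point in degree $n$ for all sufficiently large $n$.
\end{thm}

For example, let $\sigma$ be a positive measure on $[a,b]$ with $\sigma'>0$ almost everywhere and any singular part. Then $v\,d\sigma\in\mathbf S$ for every continuous zero-free $v$. Thus Theorem~\ref{thm:main} contains Theorems B and C, and it covers weights with zeros of any order. The function $v$ may even be just right-continuous with nonzero one-sided limits, provided that $v(t+)/v(t-)$ is never a negative number.

The hypotheses are sharp because of a standard symmetry obstruction.

\begin{thm}\label{thm:odd}
If $\mu$ is odd and has infinite support in $[-c,c]\subset(-1,1)$, then $f_\mu$ has at least two best approximants in every odd degree.
\end{thm}

The measure $t\,dt$ on $[-c,c]$ violates only (S3), at a single point, where the arc has length exactly $\pi$. Its restriction to $\epsilon\le|t|\le c$ satisfies (S3), and its density vanishes only on a gap of length $2\epsilon$.

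For positive measures (S3) is automatic. The next theorem says exactly when the remaining hypotheses are superfluous.

\begin{thm}\label{thm:pos}
Let $[a,b]\subset(-1,1)$.
\begin{enumerate}
\item[(i)] If $3(b-a)\le2\sqrt2\,(1-ab)$, then $f_\mu$ has exactly one critical point in every degree, for every $\mu\ge0$ with infinite support in $[a,b]$.
\item[(ii)] Otherwise there is a measure $\mu\ge0$, with an analytic positive density on two subintervals of $[a,b]$, such that $f_\mu$ has at least two best approximants in every odd degree.
\end{enumerate}
\end{thm}

For $[-c,c]$, Theorem A requires $c\le0.517\ldots$, while the optimal bound given by (i) is $c\le1/\sqrt2$. Markov functions for which uniqueness fails in infinitely many degrees were first constructed in \cite{BStW99}. The point of (ii) is that it matches (i).

\section{Critical Points}\label{sec:crit}

Let $\f$ be as in Theorem~\ref{thm:main}. Put $\sigma=|\mu|$ and $E=\supp\mu$. Let $Q$ be the monic denominator of $r$ in lowest terms, $m$ its degree, and $\Lambda$ its zero set. Transferring finitely many atoms from $\mu$ to $r$, we may assume that $\sigma(\Lambda)=0$, so that $\Lambda\cap E\subset[a,b]$. Fix $\rho_0<\rho_1<1$ with $E\cup\Lambda\subset\{|z|<\rho_0\}$. By (S3), a partition of unity and the Weierstrass theorem, there is a polynomial $P_0$ such that
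\begin{equation}\label{P0}
\re(P_0g)\ge1\qquad\sigma\text{-almost everywhere}.
\end{equation}

For $u$ holomorphic near $E\cup\Lambda$, set
\[
\LL(u)=\int u\,d\mu+\sum_{\lambda\in\Lambda}\res_\lambda(ur).
\]
Then $\LL(Qu)=\int Qu\,d\mu$, and $\LL(u)=\frac1{2\pi i}\int_\T u\f\,dz$ for $u\in H^2$.

We write $u^\#(z)=\overline{u(\bar z)}$, and denote by $\hol$ the space of holomorphic functions in $\D$ with locally uniform convergence. For $q\in\mpoly_n$, put
\[
\wt q(z)=z^n\overline{q(1/\bar z)},\qquad B_q=q/\wt q,\qquad K_q=\poly_{n-1}/\wt q=H^2\ominus B_qH^2 .
\]
Note that $\wt q(0)=1$, and that $K_{q_1}\subset K_q$ when $q_1$ divides $q$. Logarithms of ratios $\wt q_1/\wt q$ are taken to vanish at $0$.

\subsection{Orthogonality Relations}
We call $q\in\mpoly_n$ \emph{stationary} if $\LL(B_q\phi)=0$ for all $\phi\in K_q$. The next proposition restates the classical interpolation property of critical points, compare \cite[Prop.~2]{BY}. It holds for any measure $\mu$.

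\begin{prop}\label{prop:orth}
Let $(p,q)$ be a critical pair, and write $p/q=p_*/q_*$ in lowest terms with $q_*$ monic. Then $p$ is determined by $q$, and
\begin{equation}\label{orth}
\LL(B_{q_*}\phi)=0,\qquad\phi\in K_q .
\end{equation}
In particular, $q_*$ is stationary.
\end{prop}

\begin{proof}
Criticality means that $\f-p/q$ is orthogonal to $\poly_{n-1}/q$, which determines $p$, and to $p\poly_{n-1}/q^2$. If $n_*=\deg q_*$, the sum of these spaces is $\poly_{n+n_*-1}/(q_*q)$, by B\'ezout's identity. Taking conjugates on $\T$, we get
\begin{equation}\label{gauss}
\int_\T\Big(\f-\frac{p_*}{q_*}\Big)\frac{u}{\wt q_*\wt q}\,dz=0,\qquad u\in\poly_{n+n_*-1}.
\end{equation}
For $u\in q_*\poly_{n-1}$ this is \eqref{orth}.
\end{proof}

\begin{prop}\label{prop:zero}
Let $q_n\in\mpoly_n$ with $n\to\infty$, and let $A_n$ be finite Blaschke products such that $\LL(A_n\phi)=0$ for all $\phi\in K_{q_n}$. Then $A_n\to0$ in $\hol$.
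\end{prop}

\begin{proof}
Suppose that $A_n\to A$ along a subsequence. The functions $s\mapsto\LL\big(A_n/(1-sz)\big)$ converge locally uniformly in $|s|<1/\rho_0$. Counting multiplicities, they have $n$ zeros in $\D$, at the conjugates of the zeros of $q_n$. Their limit is therefore zero, so $\LL(A\chi)=0$ for all polynomials $\chi$. Taking multiples of $Q$, we find that $AQ=0$ on $[a,b]$. Hence $A=0$.
\end{proof}

\subsection{An A Priori Bound}
Constants $C$ below depend only on $\f$.

\begin{prop}\label{prop:apriori}
Let $q\in\mpoly_n$ be stationary, and let $q_1\in\mpoly_n$ be either stationary or equal to $q^\#$. Then
\[
\Big|\log\frac{\wt q_1(z)}{\wt q(z)}\Big|\le C\log\frac1{1-|z|},\qquad z\in\D.
\]
\end{prop}

\begin{proof}
Put $B=B_q$, $W=QQ^\#$ and $\|u\|_*^2=\int|u|^2W\,d\sigma$. For $|z|\ge\rho_0$, let
\[
G(z)=\LL\Big(\frac{B}{z-\cdot}\Big),\qquad F(z)=F_q(z)=\LL\Big(\frac{B^2}{z-\cdot}\Big).
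\]
Since $(B(z)-B)/(z-\cdot)\in K_q$, we have $F=BG$. Also $F=\pj_-(B^2\f)$, so
\begin{equation}\label{dual}
|\LL(B^2u)|\le\|F\|_2\|u\|_2,\qquad u\in H^2.
\end{equation}

We first bound $\|F\|_2$ from below. Given $\chi\in H^2$, decompose $B^\#\chi=\phi+Bu$, where $\phi\in K_q$ and $\|u\|_2\le\|\chi\|_2$. Stationarity and \eqref{dual} give
\begin{equation}\label{key}
|\LL(BB^\#\chi)|=|\LL(B^2u)|\le\|F\|_2\|\chi\|_2 .
\end{equation}
For $\chi=P_0W$, the left side is $|\int|B|^2P_0W\,d\mu|$. So by \eqref{P0},
\begin{equation}\label{low}
0<\|B\|_*^2\le C\|F\|_2 .
\end{equation}

Next, we have
\[
W(z)F(z)=\int\frac{WB^2\,d\mu}{z-t}+\LL\Big(B^2\,\frac{W(z)-W}{z-\cdot}\Big).
\]
By \eqref{dual} and \eqref{low}, this gives $|F|\le C\|F\|_2$ on $|z|=\rho_0$, hence on $|z|\ge\rho_0$. The functions $F_0=F/\|F\|_2$ thus lie in a fixed compact family of holomorphic functions in $|z|>\rho_0$ that does not contain $0$. Consequently, $F_0$ has at most $N=N(\f)$ zeros in $\rho_1\le|z|\le1$, and $\log|F_0|$ has bounded $L^1$ norm on $|z|=\rho_1$. As $F=BG$, every stationary polynomial has at most $N$ zeros of modulus at least $\rho_1$.

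Now let $A=B_{q_1}$. If $q_1$ is stationary, we may assume by symmetry that $\|F_{q_1}\|_2\le\|F\|_2$. In both cases, then, $\|A\|_*^2\le C\|F\|_2$. The function
\[
\LL\Big(B\,\frac{(WA)(z)-WA}{z-\cdot}\Big)=(WAG)(z)-\int\frac{WAB\,d\mu}{z-t}
\]
is holomorphic on $\overline\D$, as the left side shows. The last integral is at most $C\|F\|_2$ in modulus for $|z|\ge\rho_0$, and $|AG|=|F|$ on $\T$. By the maximum principle, $|AG|\le C\|F\|_2$ on $|z|=\rho_1$. On that circle we therefore have
\[
\log|A/B|\le C-\log|F_0| .
\]
By Jensen's formula, the mean of the left side is at least $N\log\rho_1$. Hence $\log|A/B|$ has bounded $L^1$ norm there, and so bounded Fourier coefficients.

For $j\ge1$ and $z=\rho_1e^{i\theta}$, the coefficient of $e^{-ij\theta}$ in $\log|(z-\xi)/(1-\bar\xi z)|$ equals $-\xi^j(\rho_1^{-j}-\rho_1^j)/2j$ if $|\xi|<\rho_1$. Otherwise it has modulus at most $1/j$, and this case occurs for at most $2N$ zeros of $qq_1$. If $s_j(q)$ is the sum of the $j$-th powers of the zeros of $q$, it follows that $|s_j(q)-s_j(q_1)|\le C$ for all $j$. We conclude from the expansion $\log(\wt q_1/\wt q)=\sum_{j\ge1}\overline{(s_j(q)-s_j(q_1))}\,z^j/j$.
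\end{proof}

\section{Denominators of Rational Interpolants}\label{sec:den}

In this section, $n$ tends to infinity through some set of integers, and $q_n\in\mpoly_n$ satisfy
\begin{equation}\label{H}
B_{q_n}\to0\quad\text{and}\quad h_n:=\log(\wt q_n^{\,\#}/\wt q_n)\to h\qquad\text{in }\hol .
\end{equation}
By the first condition, the projections of any polynomial $\chi$ onto $K_{q_n}$ converge to $\chi$ in $\hol$.

Let $J(\zeta)=\frac{a+b}2+\frac{b-a}4(\zeta+\zeta^{-1})$, and let $\varphi:\overline\C\setminus[a,b]\to\D$ be its inverse. For a function $\psi$ on $[a,b]$, put $\psi^\circ=\psi\circ J$ on $\T$. A hat denotes Fourier coefficients. If $\psi$ is holomorphic near $[a,b]$, then $\psi_+(\zeta)=\sum_{j\ge1}\widehat{\psi^\circ}(j)\zeta^j$ is holomorphic on $\overline\D$, and
\begin{equation}\label{split}
\psi(J(\zeta))=\widehat{\psi^\circ}(0)+\psi_+(\zeta)+\psi_+(1/\zeta).
\end{equation}

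\subsection{Positive Varying Weights}
We need the theorem of Rakhmanov and Denisov for varying weights. It is due to Barrios Rolan\'{\i}a, de la Calle Ysern and L\'opez Lagomasino \cite{BCL}. See \cite{CL} for the case without isolated points.

\begin{thmD}
Let $\sigma\ge0$ have compact support consisting of $[-1,1]$ and isolated real points, with $\sigma'>0$ almost everywhere on $[-1,1]$. Let $w_n$ be real polynomials of degree at most $2n$, positive on the convex hull of the support, whose zeros stay at a positive distance from that hull. Let $l_{n,j}$ be the orthonormal polynomials of $d\sigma/w_n$, with recurrence
\[
t\,l_{n,j}=\alpha_{n,j+1}l_{n,j+1}+\beta_{n,j}l_{n,j}+\alpha_{n,j}l_{n,j-1},\qquad\alpha_{n,j}>0.
\]
Then $\alpha_{n,n+k}\to1/2$ and $\beta_{n,n+k}\to0$ for every fixed integer $k$.
\end{thmD}

We apply this on $[a,b]$ with $w_n=\wt q_n\wt q_n^{\,\#}$. Suppressing the first index, put $e_j=l_{n,j}/\wt q_n$. These functions are orthonormal in $L^2(\sigma)$, and $e_j=e^{h_n}\bar e_j$ on $E$. Statements like the next one go back to M\'at\'e, Nevai and Totik \cite{MNT}, see also \cite{CL}. We include a proof along their lines.

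\begin{prop}\label{prop:weak}
Let $\psi$ be a bounded Borel function on $E$. For all integers $i,j$,
\begin{equation}\label{weak}
\int\psi\,e_{n-i}\bar e_{n-j}\,d\sigma\to\widehat{\psi^\circ}(j-i).
\end{equation}
Further, let $U_n=\sum_{i=0}^nx_{n,i}e_{n-i}$, where $(x_{n,i})_i\to(x_i)_i$ weakly in $\ell^2$, and put $x(\zeta)=\sum x_i\zeta^i\in H^2$. Then
\begin{equation}\label{weak2}
\int\psi\,U_n\bar e_{n-j}\,d\sigma\to\widehat{\psi^\circ x}(j).
\end{equation}
\end{prop}

\begin{proof}
Use an affine coordinate $t$ in which $[a,b]=[-1,1]$. Theorem D gives \eqref{weak} for polynomials, hence for continuous $\psi$. Put $d\nu=2(1-t^2)\,d\omega$, which is a probability measure, and
\[
D_n=|2\alpha_{n,n}e_n-te_{n-1}|^2+\max\{1-t^2,0\}\,|e_{n-1}|^2 .
\]
The continuous case shows that $\int D_n\,d\sigma\to1$.

Keep the leading $n\times n$ block of the Jacobi matrix of $d\sigma/w_n$, and replace the other recurrence coefficients by $1/2$ and $0$. The resulting measure has the same moments up to order $2n-1$. By the Bernstein--Szeg\H{o} formula, its absolutely continuous part is $d\nu/(w_nD_n)$. Hence $\int|\phi|^2D_n^{-1}d\nu\le\int|\phi|^2d\sigma$ for $\phi\in K_{q_n}$.

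Let $v>0$ be the density of the absolutely continuous part of $\sigma$ with respect to $\nu$. For such $\phi$, H\"older's inequality yields
\[
\int(|\phi|^2v)^{1/4}d\nu\le\Big(\int\sqrt{D_nv}\,d\nu\Big)^{1/2}\Big(\int|\phi|^2d\sigma\Big)^{1/4}.
\]
Let $\phi$ tend to a polynomial $\chi$ as $n\to\infty$. Then let $\chi$ tend in $L^2(\sigma)$ to the function equal to $v^{-1/2}$ on the absolutely continuous part and to $0$ on the singular part. We obtain $\liminf\int\sqrt{D_nv}\,d\nu\ge1$. Since $\int D_n\,d\sigma\to1$, it follows that $\sqrt{D_nv}\to1$ in $L^2(\nu)$, and that $D_n\sigma\to\nu$ in total variation.

By the recurrence, $|e_{n-i}|^2\le C_{i,\delta}D_n$ on $|t|\le1-\delta$. So for every Borel set $X$,
\[
\limsup\int_X|e_{n-i}|^2d\sigma\le\omega(\{|t|\ge1-\delta\})+C_{i,\delta}\,\nu(X).
\]
Lusin's theorem and the Schwarz inequality now extend \eqref{weak} to bounded Borel functions.

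Finally, fix $j$ and regard the left side of \eqref{weak} as a sequence indexed by $i\le n$. By Bessel's inequality, its squared $\ell^2$ norm is at most $\int|\psi e_{n-j}|^2d\sigma$, which tends to $\|\psi^\circ\|_2^2$. The convergence in \eqref{weak} thus holds in the norm of $\ell^2(\mathbb Z)$, and \eqref{weak2} follows.
\end{proof}

\subsection{The Limiting Toeplitz Operator}
Let $\toe(\gamma)y=\pj_+(\gamma y)$ for $y\in H^2$. By \eqref{P0} and (S2), we have $\re(P_0^\circ g^\circ)\ge1$ almost everywhere on $\T$, so $\toe(P_0^\circ g^\circ)$ is invertible. Also $P_0=e^\ell$ with $\ell$ holomorphic near $[a,b]$. By \eqref{split}, the last operator is a constant multiple of
\[
\toe\big(e^{\ell_+(1/\zeta)}\big)\,\toe(g^\circ)\,\toe\big(e^{\ell_+(\zeta)}\big).
\]
Hence $\toe(g^\circ)$ is invertible.

Put $y_0=\toe(g^\circ)^{-1}1$. This function has no zero $\zeta_0$ in $\D$, for otherwise $y_0/(\zeta-\zeta_0)$ would lie in the kernel of $\toe(g^\circ)$. Moreover, for $d\ge0$,
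\begin{equation}\label{ker}
\{y\in H^2:\ g^\circ y\in\zeta^d\,\overline{H^2}\}=y_0\poly_d,
\end{equation}
because the left side contains the right side and has dimension $d+1$.

\subsection{Relative Asymptotics}
Write $Q=Q_0Q_1$, where the zeros of $Q_0$ lie on $[a,b]$ and those of $Q_1$ do not. Let $m_0,m_1$ be their degrees. Define
\[
y_1(\zeta)=y_0(\zeta)\prod_{Q_1(\lambda)=0}\frac{\zeta-\varphi(\lambda)}{1-\varphi(\lambda)\zeta},\qquad Y=\frac{y_1\circ\varphi}{y_1(0)},
\]
with zeros repeated according to multiplicity. Note that $y_1(0)\neq0$, and that $Y$ has no zeros in $|z|\ge1$. Let $L_n$ be the monic multiple of $l_{n,n}$.

\begin{prop}\label{prop:rel}
Assume \eqref{H}, and let $k_n\to k$ in $\hol$. For large $n$, every nonzero $\pi_n\in\poly_n$ such that
\begin{equation}\label{nh}
\LL\big(e^{k_n}\pi_np/\wt q_n^{\,2}\big)=0,\qquad p\in\poly_{n-1},
\end{equation}
has degree exactly $n$. The monic solution, which therefore exists and is unique, satisfies
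\[
\pi_n/L_n\to Y\exp\{-(h+k)_+\circ\varphi\}
\]
locally uniformly in $\overline\C\setminus E$.
\end{prop}

\begin{proof}
It is enough to show that any sequence of nonzero solutions has a subsequence along which the degree is $n$ and the stated limit holds. Put $U_n=\pi_n/\wt q_n$, so that $\LL(e^{k_n}U_n\phi)=0$ for $\phi\in K_{q_n}$.

By the \emph{jet} of a function at $\lambda\in\Lambda$ we mean its Taylor coefficients of order less than the multiplicity of $\lambda$. Normalize $U_n$ so that its $L^2(\sigma)$ norm and the moduli of all its jet coefficients add up to $1$. Passing to a subsequence, we may assume that $U_n\to U$ weakly in $L^2(\sigma)$, that the jets converge, and that the coefficients $x_{n,i}$ converge weakly to those of some $x\in H^2$, as in Proposition~\ref{prop:weak}.

\smallskip\noindent\emph{Step 1: the jets tend to zero.}
Let $j_\lambda$ be the Taylor polynomial defined by the limiting jet at $\lambda$. Testing with the projections of a polynomial $\chi$ onto $K_{q_n}$, we find in the limit
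\[
\int e^kU\chi\,d\mu+\sum_\lambda\res_\lambda(e^kj_\lambda\chi r)=0.
\]
Multiples of $Q$ give $U=0$, since $\sigma(\Lambda)=0$. General $\chi$ then give $j_\lambda=0$. In particular, $\|U_n\|_{L^2(\sigma)}\to1$.

\smallskip\noindent\emph{Step 2: $x\ne0$.}
Suppose that $x=0$. Since $Q_1$ has no zeros on $E$, \eqref{P0} and the Weierstrass theorem provide a polynomial $P$, divisible by $Q_1$, with $\re(Pe^{h+k}g)\ge1$ almost everywhere for $\sigma$. Let $d=\deg P$. Choose $c_{n,i}$ so that
\[
R_n=U_n-Q_0\sum_{i=0}^dc_{n,i}\,e_{n-m_0-i}
\]
is orthogonal to $e_n,\dots,e_{n-d}$. By \eqref{weak}, the matrix of this linear system tends to $\big(\widehat{Q_0^\circ}(j-m_0-i)\big)_{i,j=0}^d$, which is triangular with nonzero diagonal. Its right side is $(x_{n,j})_{j=0}^d$, which tends to $0$. So the choice is possible for large $n$, and $c_{n,i}\to0$.

Thus $R_n-U_n\to0$ in $L^2(\sigma)$, and $R_n$ has the same jets as $U_n$ at the zeros of $Q_0$. As $R_n\in\poly_{n-d-1}/\wt q_n$, the function $\phi_n=Pe^{h_n}R_n^\#$ lies in $K_{q_n}$. In $\LL(e^{k_n}U_n\phi_n)$, the residues at the zeros of $Q_1$ vanish. Those at the zeros of $Q_0$, which are real, tend to $0$ by Step 1. Hence
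\[
0=\re\LL(e^{k_n}U_n\phi_n)=\re\int Pe^{h_n+k_n}U_n\bar R_n\,d\mu+o(1)\ge1+o(1),
\]
a contradiction.

\smallskip\noindent\emph{Step 3: the limit of $\pi_n/l_{n,n}$.}
For $\pi\in\poly_n$ and $z\notin E$, the orthogonality of $l_{n,n}$ gives
\[
\pi(z)\int\frac{|e_n|^2\,d\sigma}{z-t}=l_{n,n}(z)\int\frac{(\pi/\wt q_n)\,\bar e_n\,d\sigma}{z-t}.
\]
The Fourier coefficients of $1/(z-J(\zeta))$ are $\varphi(z)^{|j|}/\sqrt{(z-a)(z-b)}$. Taking $\pi=\pi_n$ and using Proposition~\ref{prop:weak} with Vitali's theorem, we get
\begin{equation}\label{ratio}
U_n/e_n=\pi_n/l_{n,n}\to x\circ\varphi\qquad\text{locally uniformly in }\overline\C\setminus E .
\end{equation}
Taking $\pi=\wt q_n$ shows that $1/e_n$ is bounded on each compact subset of $\D\setminus E$ for large $n$. By Step 1, $x\circ\varphi$ therefore vanishes at the zeros of $Q_1$, counting multiplicities.

\smallskip\noindent\emph{Step 4: identification of $x$.}
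For $j\ge1$, test with $Qe_{n-m-j}\in K_{q_n}$. This gives
\[
\int e^{h_n+k_n}Qg\,U_n\bar e_{n-m-j}\,d\sigma=0 .
\]
By \eqref{weak2}, we obtain $\gamma Q^\circ x\in\zeta^m\overline{H^2}$, where $\gamma=(e^{h+k}g)^\circ$.

If $\lambda=J(\zeta_\lambda)$ with $|\zeta_\lambda|\le1$, then $J(\zeta)-\lambda$ is a constant multiple of $(1-\zeta_\lambda\zeta)(1-\zeta_\lambda/\zeta)$. Hence on $\T$,
\[
Q^\circ=\zeta^{m_0}\,\Pi\,\overline O,\qquad\Pi(\zeta)=\prod_{Q_1(\lambda)=0}(1-\varphi(\lambda)\zeta),
\]
where $O$ is a polynomial without zeros in $\D$. Since $O$ is outer and $\gamma\Pi x\in L^2$, Smirnov's theorem gives $\gamma\Pi x\in\zeta^{m_1}\overline{H^2}$. By \eqref{split} and \eqref{ker}, it follows that $e^{(h+k)_+}\Pi x\in y_0\poly_{m_1}$.

Step 3 supplies $m_1$ zeros of $x$, so $x$ is a multiple of $y_1e^{-(h+k)_+}$. It is a nonzero multiple by Step 2, and hence $x(0)\ne0$. Evaluating \eqref{ratio} at infinity shows that $\deg\pi_n=n$ for large $n$. Dividing \eqref{ratio} by that value gives the stated limit.
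\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A critical point exists in each degree. By Proposition~\ref{prop:orth}, it suffices to show that for large $n$ all critical points are irreducible and $\mpoly_n$ contains at most one stationary polynomial. We pass to subsequences without further mention. By Propositions~\ref{prop:zero} and~\ref{prop:apriori}, stationary polynomials of unbounded degree then satisfy \eqref{H}.

Suppose first that there are reducible critical points $p/q=p_*/q_*$ in arbitrarily large degrees. By \eqref{orth} and Proposition~\ref{prop:zero}, $B_{q_*}\to0$. Blaschke products of bounded degree cannot tend to $0$, so $n_*=\deg q_*\to\infty$. Let $\eta$ be a zero of $q/q_*$. By \eqref{orth},
\[
\LL\Big(\frac{q_*u}{(1-\bar\eta z)\,\wt q_*^{\,2}}\Big)=0,\qquad u\in\poly_{n_*}.
\]
The polynomials $zq_*\in\mpoly_{n_*+1}$ have reciprocal $\wt q_*$ and satisfy \eqref{H}. Thus $q_*$ solves \eqref{nh} with $n=n_*+1$ and $k_n=-\log(1-\bar\eta z)$. These functions $k_n$ form a normal family, while $\deg q_*<n$. This contradicts Proposition~\ref{prop:rel}.

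Suppose next that $q_n\ne q_n^\dagger$ are stationary in $\mpoly_n$ for infinitely many $n$. Put $u_n=\log(\wt q_n^{\,\dagger}/\wt q_n)\not\equiv0$. By Proposition~\ref{prop:apriori}, we may assume that $u_n$ converges in $\hol$. The monic solution of \eqref{nh} is $q_n$ for $k_n=0$, and $q_n^\dagger$ for $k_n=-2u_n$. So by Proposition~\ref{prop:rel}, the functions
\begin{equation}\label{refl}
\log\big(q_n^\dagger/q_n\big)(z)=\overline{u_n(1/\bar z)}
\end{equation}
converge uniformly on $|z|\ge1$. Hence $\epsilon_n=\max_{\overline\D}|u_n|$ stays below some constant $M$. Put $v_n=u_n/\epsilon_n$, and assume that $v_n\to v$ in $\hol$.

For complex $|s|\le M$, let $\pi_n(\cdot\,;s)$ be the monic solution of \eqref{nh} with $k_n=-2sv_n$. Apply Proposition~\ref{prop:rel} to arbitrary convergent sequences $s_n$. It shows that, for large $n$, this solution is well defined for all $|s|\le M$, and that
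\[
\Theta_n(z,s)=\log\frac{\pi_n(z;s)}{q_n(z)}-2s\,v_+(\varphi(z))\to0
\]
uniformly for $|z|\ge1$ and $|s|\le M$. The logarithm is the branch vanishing at infinity. By Cramer's rule, $\Theta_n$ is holomorphic in $s$, and $\Theta_n(z,0)=0$. The Schwarz lemma therefore gives $\Theta_n(z,\epsilon_n)/\epsilon_n\to0$, uniformly in $z$.

Since $\pi_n(\cdot\,;\epsilon_n)=q_n^\dagger$, we conclude from \eqref{refl} that $\overline{v_n(1/\bar z)}\to2v_+(\varphi(z))$ uniformly on $|z|\ge1$. Thus $v_n\to v$ uniformly on $\overline\D$, and
\begin{equation}\label{lin}
v(0)=0,\qquad\max_{\overline\D}|v|=1,\qquad\bar v=2\,v_+\circ\varphi\quad\text{on }\T.
\end{equation}

It remains to see that \eqref{lin} is impossible. The ring domain $\Omega=J^{-1}(\D)$ is invariant under $\zeta\mapsto1/\zeta$. By \eqref{split}, the function $y(\zeta)=v_+(\zeta)-v_+(1/\zeta)$ extends holomorphically to $\Omega$ and continuously to $\overline\Omega$. On the inner boundary curve $\varphi(\T)$,
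\[
y=2v_+-v\circ J+\widehat{v^\circ}(0)=\overline{v\circ J}-v\circ J+\widehat{v^\circ}(0),
\]
so $\re y$ is constant there. As $y(1/\zeta)=-y(\zeta)$, the real part is also constant on the outer boundary curve. If $y$ were not constant, $y(\Omega)$ would be a nonempty bounded open set with boundary contained in two vertical lines, which is absurd. Hence $y$ is constant, and $v_+=0$. By \eqref{split}, $v$ is constant too, contrary to \eqref{lin}. \qed

\section{Proofs of Theorems~\ref{thm:odd} and~\ref{thm:pos}}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The function $f_\mu$ is even and not rational. A unique best approximant from $\rat_n$ would be even and of exact degree $n$. But an even rational function has even degree.
\end{proof}

From now on $r=0$, and $\mu\ge0$ has infinite support in $[a,b]$.

\subsection{Critical Points of Markov Functions}
These are known to be real \cite{BKT05}, and \eqref{key}, whose proof uses only stationarity, gives a short argument. Let $q$ be stationary and $B=B_q$. Then \eqref{key} says that $\|f_{|B|^2\mu}\|_2\le\|f_{B^2\mu}\|_2$, that is,
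\[
\iint\frac{|B(s)B(t)|^2-B(s)^2\overline{B(t)^2}}{1-st}\,d\mu(s)\,d\mu(t)\le0 .
\]
So $B^2$ has constant argument on the support, apart from its zeros. Hence $(B/B^\#)^2$ is constant and $q=q^\#$. Being orthogonal with respect to the positive measure $d\mu/\wt q^{\,2}$, the polynomial $q$ has simple zeros $\xi_1,\dots,\xi_n$ in $(a,b)$.

All critical points are irreducible. Otherwise \eqref{orth} would give $\int B_{q_*}^2(1-\bar\eta t)^{-1}d\mu=0$ for some $\eta\in\D$, whereas this integral has positive real part.

Let $R=\sum\gamma_j/(z-\xi_j)$ be a critical point with denominator $q$. Scale $\mu$ so that $\int B^2d\mu=1$, and write $[\psi]=\int\psi B^2d\mu$, cancelling any poles of $\psi$ against $B^2$ first. By \eqref{gauss}, we have $\int\phi\,d\mu=\sum\gamma_j\phi(\xi_j)$ for $\phi\in\poly_{2n-1}/\wt q^{\,2}$. Hence, for $i\ne j$,
\begin{equation}\label{moments}
\Big[\frac1{t-\xi_j}\Big]=\Big[\frac1{(t-\xi_i)(t-\xi_j)}\Big]=0,\qquad
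\frac1{\kappa_j}:=\Big[\frac1{(t-\xi_j)^2}\Big]=\gamma_jB'(\xi_j)^2 .
\end{equation}
Put
\[
\delta_j=\Big[\frac1{1-\xi_jt}\Big],\qquad\tau_j=\frac{\kappa_j\delta_j}{1-\xi_j^2}.
\]

\begin{prop}\label{prop:hess}
If $\sum\tau_j<1/2$, then $R$ is a nondegenerate local minimum. If some $\tau_j>1/2$, then $R$ is not a local minimum.
\end{prop}

\begin{proof}
Residues and poles are local coordinates near $R$. Replace them by $\gamma_j+s\alpha_j$ and $\xi_j+s\beta_j$, where $s$ is real and $\alpha_j,\beta_j$ are complex. Then $R$ becomes $R+sR_1+s^2R_2+\cdots$, with
\[
R_1=\sum\Big(\frac{\alpha_j}{z-\xi_j}+\frac{\gamma_j\beta_j}{(z-\xi_j)^2}\Big),\qquad
R_2=\sum\Big(\frac{\alpha_j\beta_j}{(z-\xi_j)^2}+\frac{\gamma_j\beta_j^2}{(z-\xi_j)^3}\Big).
\]
The coefficient of $s^2$ in the squared error is $\|R_1\|_2^2-2\re\langle R_2,f_\mu-R\rangle$.

As $f_\mu-R$ is orthogonal to $\poly_{2n-1}/q^2$, we have $B^2(f_\mu-R)\in\bar H_0^2$. This function therefore equals $\pj_-(B^2f_\mu)=f_{B^2\mu}$. With $y_j=\gamma_j\beta_jB'(\xi_j)$,
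\[
\pj_-(BR_1)=\sum\frac{y_j}{z-\xi_j},\qquad\pj_-(B^2R_2)=\sum\frac{y_j^2/\gamma_j}{z-\xi_j}.
\]
So the coefficient of $s^2$ equals
\[
\|\pj_+(BR_1)\|_2^2+y^*\Gamma y-2\re\,(y^{\mathsf T}Dy),
\]
where $\Gamma=\big(1/(1-\xi_i\xi_j)\big)$ and $D=\operatorname{diag}(\delta_j/\gamma_j)>0$. The map $(\alpha,\beta)\mapsto(\pj_+(BR_1),y)$ is a linear bijection onto $K_q\times\C^n$. The form is thus positive definite if the largest eigenvalue of $D^{1/2}\Gamma^{-1}D^{1/2}$ is below $1/2$. It takes negative values if that eigenvalue is above $1/2$.

Now $\Gamma$ is the Gram matrix of the basis $1/(1-\xi_jz)$ of $K_q$, whose dual basis is $B(z)/((z-\xi_j)B'(\xi_j))$. Hence $(\Gamma^{-1})_{jj}=1/((1-\xi_j^2)B'(\xi_j)^2)$. By \eqref{moments}, the diagonal entries of $D^{1/2}\Gamma^{-1}D^{1/2}$ are the $\tau_j$. The largest eigenvalue therefore lies between $\max\tau_j$ and $\sum\tau_j$.
\end{proof}

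\subsection{Proof of Theorem~\ref{thm:pos}}
Let $\Phi$ be an automorphism of $\D$ that maps $(-1,1)$ increasingly onto itself. The unitary map $u\mapsto\sqrt{\Phi'}\,u\circ\Phi$ of $L^2(\T)$ sends $1/(z-\Phi(t))$ to $1/(\sqrt{\Phi'(t)}\,(z-t))$. It therefore preserves Markov functions, the degree of elements of $\rat_n$, and irreducible critical points. So we may assume that $[a,b]=[-c,c]$, where $2c/(1+c^2)=(b-a)/(1-ab)$. The condition in (i) becomes $c\le1/\sqrt2$.

To prove (i), we may take $c=1/\sqrt2$. Consider a critical point, and put $\bar t=[t]$, so that $|\bar t|<c$. By \eqref{moments},
\[
0<\Big[(c\mp t)\Big(1\pm\sum_j\frac{\kappa_j}{(c\mp\xi_j)(t-\xi_j)}\Big)^2\Big]=c\mp\bar t-\sum_j\frac{\kappa_j}{c\mp\xi_j}.
\]
Moreover,
\[
\delta_j=\Big[\frac{1+\xi_jt}{1-\xi_j^2t^2}\Big]\le\frac{1+\bar t\xi_j}{1-c^2\xi_j^2},\qquad
(1-c^2\xi_j^2)(1-\xi_j^2)\ge1-2\xi_j^2=\frac{c^2-\xi_j^2}{c^2}.
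\]
Consequently,
\begin{align*}
\sum\tau_j&\le\sum\kappa_j\frac{c^2(1+\bar t\xi_j)}{c^2-\xi_j^2}
=\frac c2\sum\kappa_j\Big(\frac{1+c\bar t}{c-\xi_j}+\frac{1-c\bar t}{c+\xi_j}\Big)\\
&<\frac c2\big((1+c\bar t)(c-\bar t)+(1-c\bar t)(c+\bar t)\big)=c^2(1-\bar t^{\,2})\le\frac12 .
\end{align*}
By Proposition~\ref{prop:hess}, every critical point is nondegenerate.

Now fix $n$, and let $\mu_s$ be the image of $\mu$ under $t\mapsto st$, for $0<s\le1$. What we have just proved applies to each $\mu_s$. All poles of critical points lie in $[-c,c]$, and numerators depend continuously on $s$ and the denominator. So the critical pairs form a compact set as $s$ ranges over a compact subinterval of $(0,1]$. By the implicit function theorem, their number is finite and locally constant in $s$. It equals $1$ for small $s$ by Theorem A, and hence also for $s=1$.

To prove (ii), choose $1/\sqrt2<c_0<c$, and let $\mu$ be Lebesgue measure on $c_0\le|t|\le c$. Suppose that the best approximant is unique in some odd degree $n$. It is then an odd function, as $f_\mu$ is, so one of its $n$ simple poles is $\xi_j=0$. For this pole,
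\[
\tau_j=1/[t^{-2}]\ge c_0^2>1/2,
\]
which contradicts Proposition~\ref{prop:hess}. \qed

\end{document}
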